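\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=3cm, top=2cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}{Definition}[section]
\newtheorem*{conj}{Conjecture}
\newcommand{\D}{\mathrm{D}^{\alpha}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\LARGE\bf A fractional order dynamical system with a prescribed set of chaotic orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a four-dimensional Caputo system whose chaotic orders can be chosen at will. Given an open set $U\subset(0,1]$ and a number $\bar\alpha\in(0,2)$, we find a real analytic vector field with a single equilibrium point, whose stability bound is $\bar\alpha$. At each order in $U$, the solutions from an open set of initial values are bounded and separate at an exponential rate. At every other order, all solutions approach the equilibrium or a limit cycle. Thus every pair of a chaos threshold and a stability bound occurs, and a threshold need not exist. This disproves, in both directions, the conjecture of Patil and Bhalekar that the two numbers are equal. We also obtain polynomial counterexamples.
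\end{abstract}

\section{Introduction}
Differential equations of fractional order describe processes with memory \cite{Diethelm}. The order of the derivative is an additional parameter in such a model, and the long-time behavior may change with it.

Chaos has been observed numerically in fractional versions of many classical systems, e.g.\ the Chua \cite{Hartley} and Lorenz \cite{Grigorenko} systems. It usually disappears when the order falls below a threshold $\alpha_t$. Tavazoei and Haeri \cite{TH} related this to the order $\bar\alpha$ below which an equilibrium becomes stable by Matignon's criterion \cite{Matignon}. Patil and Bhalekar \cite{PB} introduced a three-dimensional quadratic system, reported $\alpha_t=\bar\alpha=0.940887$ for it, and conjectured that $\alpha_t=\bar\alpha$ in general.

Some simulations point the other way. Danca \cite{Danca1,Danca2} found hidden chaotic attractors in Caputo systems, also in the presence of stable equilibria. Bhalekar and Gupta \cite{BG} found a delay equation that is stable at order $1$ and chaotic at order $0.27$. On the other hand, Edelman \cite{Edelman} conjectured that continuous systems of order $0<\alpha<1$ are never chaotic. The evidence for chaos in all these works is numerical.

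We prove that the equilibria place no restriction on the chaotic orders. Every open set is the exact set of chaotic orders of one vector field, and the stability bound can be prescribed independently. The proof needs a chaotic attractor at each order in the set, and control of \emph{all} solutions at each remaining order. For the first part we follow Kuznetsov \cite{Kuznetsov1,Kuznetsov2}, who realized hyperbolic attractors, including that of Plykin \cite{Plykin}, in driven oscillators of integer order. For the second part we adapt the energy method for Volterra kernels of positive type \cite{GLS}.

Section \ref{s2} collects definitions and known facts. Section \ref{s3} introduces the system, states the main theorem, and studies its equilibrium, limit cycles and chaos. The main theorem is proved in Section \ref{s4}. Section \ref{s5} treats polynomial fields, and Section \ref{s6} concludes.

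\section{Preliminaries}\label{s2}
Throughout, $0<\alpha\le1$. Complex powers are principal values, and $\hat u(\xi)=\int e^{-i\xi t}u(t)\,dt$.

\begin{Def}
The Caputo derivative is $\D u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}u'(s)\,ds$ for $\alpha<1$, and $\mathrm D^1u=u'$. The Mittag-Leffler function is $E_\alpha(z)=\sum_{k\ge0}z^k/\Gamma(\alpha k+1)$.
\end{Def}

We consider commensurate systems with a smooth field $f$,
\begin{equation}\label{gen}
\D X=f(X),\qquad X(0)=X_0 .
\end{equation}

\noindent{\bf Properties} (see \cite{Diethelm,GKMR})

\noindent(i) Problem (\ref{gen}) has a unique maximal solution, which is global if it is bounded. It is locally absolutely continuous, and $C^1$ for $t>0$. By Gronwall's inequality, on a compact time interval the solution and its derivative with respect to $X_0$ depend continuously on $X_0$, on $\alpha$, and on $f$ in the $C^1$ topology.

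\noindent(ii) The solution of $\D u=\lambda u+g$, $\lambda\neq0$, is $u(0)E_\alpha(\lambda t^\alpha)+\int_0^tK_\lambda(t-s)g(s)\,ds$, where $K_\lambda(t)=\lambda^{-1}\frac d{dt}E_\alpha(\lambda t^\alpha)$. The kernel $K=K_{-1}$ is positive, decreasing and integrable on $(0,\infty)$. We extend it by zero to $t<0$. Then $\hat K(\xi)=1/(1+(i\xi)^\alpha)$. As $t\to\infty$, $K(t)=O(t^{-1-\alpha})$ and $E_\alpha(-t^\alpha)\to0$.

\noindent(iii) For $\alpha<1$ and $u$ with the regularity in (i), integration by parts gives
$$\D u(t)=\frac{u(t)-u(0)}{\Gamma(1-\alpha)t^\alpha}+c_\alpha\int_0^t\frac{u(t)-u(t-s)}{s^{1+\alpha}}\,ds,\qquad c_\alpha=\frac{\alpha}{\Gamma(1-\alpha)}.$$
Hence $\D|u|^2\le2\re(\bar u\,\D u)$. Also, $\D u(t)\ge0$ if a real $u$ attains its maximum over $[0,t]$ at $t$. Both facts hold for $\alpha=1$ too.

\begin{Lem}\label{ML}
Put $F(z)=E_\alpha(z^\alpha)$ and $p(t)=F(it)-e^{it}/\alpha$. The following hold with a constant $C$ that is locally uniform in $\alpha\in(0,1]$.
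\begin{enumerate}
\item[(a)] $|F(z)-e^z/\alpha|\le1/\alpha-1$ for $\re z\ge0$. In particular, $1\le|F(it)|\le2/\alpha-1$.
\item[(b)] $|p(t)|\le Ct^{-\alpha}$ for $t>0$, and $\int_0^\infty|p'|\,dt\le C$.
\item[(c)] Let $\Omega>0$, let $g$ be continuous, and let $\D u=(i\Omega)^\alpha u+\alpha(i\Omega)^{\alpha-1}g$. If $z'=i\Omega z+g$ and $z(0)=u(0)/\alpha$, then
$$|u(t)-z(t)-u(0)p(\Omega t)|\le\frac C\Omega\max_{[0,t]}|g| .$$
\end{enumerate}
\end{Lem}
\begin{proof}
For $\alpha=1$ we have $p=0$, and all claims are clear. For $\alpha<1$, inverting the Laplace transform $s^{\alpha-1}/(s^\alpha-1)$ gives the classical formula \cite{GKMR}
$$F(z)=\frac{e^z}\alpha-\int_0^\infty e^{-rz}\kappa(r)\,dr,\qquad \kappa(r)=\frac{\sin\pi\alpha}{\pi}\,\frac{r^{\alpha-1}}{(r^\alpha-e^{i\pi\alpha})(r^\alpha-e^{-i\pi\alpha})}.$$
It holds for $z>0$, and hence for $\re z\ge0$. Since $\kappa>0$ and $F(0)=1$, we have $\int\kappa=1/\alpha-1$, which proves (a).

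The function $\kappa$ is analytic for $|\arg r|<\pi$. Rotating the ray of integration gives $p(t)=i\int_0^\infty e^{-st}\kappa(-is)\,ds$. Here
$$|\kappa(-is)|\le\frac{s^{\alpha-1}}{|s^\alpha-e^{3\pi i\alpha/2}|\,|s^\alpha-e^{-\pi i\alpha/2}|}\le\frac{Cs^{\alpha-1}}{(1+s^\alpha)^2},$$
and (b) follows. Finally, the kernel in Property (ii), multiplied by $\alpha(i\Omega)^{\alpha-1}$, equals $e^{i\Omega t}-i\alpha p'(\Omega t)$. This gives (c).
\end{proof}

\noindent{\bf\large Stability Analysis}\\

The stability bound of an equilibrium $E$ is $\alpha_*(E)=\frac2\pi\min|\arg\lambda|$, where $\lambda$ runs over the eigenvalues of the Jacobian at $E$, assumed nonzero. The point $E$ is locally asymptotically stable for $\alpha<\alpha_*(E)$ and unstable for $\alpha>\alpha_*(E)$ \cite{Matignon,Cong}. As in \cite{PB}, put $\bar\alpha=\max_E\alpha_*(E)$.

Caputo systems have no nonconstant periodic solutions \cite{KS}, so a limit cycle is understood asymptotically.

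\begin{Def}
A bounded solution $X$ is \emph{regular} if there is a periodic function $\gamma$, possibly constant, with the following property: every sequence $t_n\to\infty$ has a subsequence along which $X(t_n+\cdot)$ converges locally uniformly to a translate of $\gamma$. System (\ref{gen}) is \emph{achaotic} at order $\alpha$ if all its solutions are global, bounded and regular.
\end{Def}

\begin{Def}\label{chaos}
System (\ref{gen}) is \emph{chaotic} at order $\alpha$ if there are an open ball $B$, a unit vector $v$ and constants $\delta,C>0$ such that:
\begin{enumerate}
\item[(a)] the solutions starting in $B$ are global and uniformly bounded;
\item[(b)] if $X_0$ and $X_0+sv$ lie in $B$ and $s\ne0$, then their solutions are at distance at least $\delta$ at some time $t\le C(1+|\log|s||)$;
\item[(c)] on each line parallel to $v$, at most countably many points of $B$ give regular solutions.
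\end{enumerate}
\end{Def}

Condition (b) gives sensitive dependence at every point of $B$. It also gives positive entropy, since for large $T$ there are at least $\mathrm{const}\cdot e^{T/C}$ solutions that are pairwise $\delta$-separated on $[0,T]$. Condition (c) expresses aperiodicity, and shows that a system cannot be both chaotic and achaotic. A \emph{threshold} is a number $\alpha_t$ above which the system is chaotic and below which it is achaotic.

\begin{conj}[{\cite[Conjecture 1]{PB}}]
For a chaotic system (\ref{gen}) with threshold $\alpha_t$, one has $\alpha_t=\bar\alpha$, provided that $\bar\alpha$ comes from the equilibria associated with the attractor.
\end{conj}

\section{New chaotic system}\label{s3}
We write $X=(w,y)\in\mathbb C^2=\mathbb R^4$ and study systems of the form
\begin{equation}\label{sys}
\begin{split}
\D w&=\big(i+\mu(|w|)\big)w,\\
\D y&=h(w,y),
\end{split}
\end{equation}
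where $h$ is smooth and $\mu(r)$ is a real, nonconstant, analytic function of $r^2$. Neither function depends on $\alpha$.

\begin{The}\label{main}
Let $U$ be a relatively open subset of $(0,1]$, and let $\bar\alpha\in(0,2)$. There is a real analytic system (\ref{sys}) with the following properties.
\begin{enumerate}
\item The origin is its only equilibrium, and its stability bound is $\bar\alpha$.
\item The system is chaotic at every $\alpha\in U$.
\item The system is achaotic at every $\alpha\in(0,1]\setminus U$. Each solution then approaches the origin or a circle $\{|w|=r,\ y=0\}$. If moreover $\alpha\le\inf U$ and $\alpha<\bar\alpha$, every solution tends to the origin.
\end{enumerate}
\end{The}

\begin{Cor}\label{cor}
Every pair $(\alpha_t,\bar\alpha)\in(0,1)^2$ is the threshold and the stability bound of a real analytic system with exactly one equilibrium. In particular, the conjecture fails both with $\alpha_t<\bar\alpha$ and with $\alpha_t>\bar\alpha$.
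\end{Cor}
\begin{proof}
Take $U=(\alpha_t,1]$.
\end{proof}

The idea is that the limiting value of $|w|$ measures the order. The second equation is then made chaotic only for values of $|w|$ that correspond to orders in $U$.

\subsection{Equilibrium point and its nature}\label{equil}
Put
$$m_\alpha=\cot\frac{\alpha\pi}2,\qquad \omega_\alpha=\Big(\sin\frac{\alpha\pi}2\Big)^{-1/\alpha},\qquad\text{so that}\quad(i\omega_\alpha)^\alpha=i+m_\alpha .$$
In our examples $\mu(0)=m_{\bar\alpha}$, and $h(0,y)=-y$, $h(w,0)=0$. The first equation of (\ref{sys}) forces $w=0$ at an equilibrium, so the origin is the only one. The eigenvalues there are $m_{\bar\alpha}\pm i,-1,-1$, so the stability bound is $\bar\alpha$. For $\bar\alpha<1$ the origin is a saddle of index $2$ of the integer order system. The chaotic solutions will wind around it, and no other equilibrium is available to be associated with them.

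\subsection{Stability analysis and limit cycles}
Let $\Sigma_\alpha=\{0\}\cup\{r>0:\mu(r)=m_\alpha\}$. By analyticity, this set has finitely many points in each bounded interval.

\begin{The}\label{clock}
Let $w$ be a bounded solution of the first equation of (\ref{sys}), and let $\omega=\omega_\alpha$. There is $r\in\Sigma_\alpha$ such that every locally uniform limit of translates $w(t_n+\cdot)$, $t_n\to\infty$, has the form $re^{i(\omega t+\psi)}$ with $\psi$ constant. Every such sequence of translates has a convergent subsequence.
\end{The}
\begin{proof}
For $\alpha=1$ this is clear in polar coordinates. Let $\alpha<1$.

{\bf Step 1: the limit equation.} Put $\varphi(w)=(1+i+\mu(|w|))w$, and let $L$ be its Lipschitz constant on a closed disc about $0$ containing the solution. By Property (ii),
$$w(t)=w(0)E_\alpha(-t^\alpha)+\int_0^tK(t-s)\varphi(w(s))\,ds.$$
So $w$ is uniformly continuous. Extend it by $w(0)$ to $t<0$. Its translates form a precompact set in the locally uniform topology. Let $\mathcal L$ be the set of their limits as $t_n\to\infty$. Each $u\in\mathcal L$ is bounded and satisfies $u=K*\varphi(u)$ on $\mathbb R$.

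Choose $\tau>0$ with $L\int_0^\tau K\le\frac12$. The function $K1_{(\tau,\infty)}$ has total variation $2K(\tau)$. Therefore
$$\|u(\cdot+s)-u\|_\infty\le\tfrac12\|u(\cdot+s)-u\|_\infty+2K(\tau)|s|\,\|\varphi(u)\|_\infty .$$
Thus $u$ is Lipschitz, and $u'=K*(\varphi(u))'$ is bounded and uniformly continuous.

Put $A=e^{-i\omega t}u$ and $K_\omega=e^{-i\omega t}K$. Since $\varphi$ commutes with rotations,
\begin{equation}\label{Aeq}
A=K_\omega*\varphi(A),\qquad A'=K_\omega*(\varphi(A))',\qquad|(\varphi(A))'|\le L|A'| .
\end{equation}
Define $k(t)=c_\alpha\int_t^\infty e^{-i\omega s}s^{-1-\alpha}ds$ for $t>0$, and $k=0$ for $t<0$. It is $O(t^{-\alpha})$ at $0$ and, after an integration by parts, $O(t^{-1-\alpha})$ at infinity. So $k\in L^1$. The identity $c_\alpha\int_0^\infty(1-e^{-zs})s^{-1-\alpha}ds=z^\alpha$, valid for $\re z\ge0$, gives
$$\hat k(\xi)=\frac{(i(\xi+\omega))^\alpha-(i\omega)^\alpha}{i\xi},\qquad \re\hat k(\xi)=\sin\frac{\alpha\pi}2\cdot\frac{\operatorname{sgn}(\xi+\omega)|\xi+\omega|^\alpha-\omega^\alpha}{\xi}.$$
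The last function is continuous and strictly positive on $\mathbb R$, including at $\xi=0$. Hence
$$Q(\zeta):=\re\int\bar\zeta\,(k*\zeta)\,dt=\frac1{2\pi}\int\re\hat k\,|\hat\zeta|^2d\xi>0\qquad\text{for }0\ne\zeta\in L^2 .$$
Next, $i\xi\hat k\hat K_\omega=1-(1+i+m_\alpha)\hat K_\omega$. Together with (\ref{Aeq}), this gives
\begin{equation}\label{grad}
k*A'=(\mu(|A|)-m_\alpha)A .
\end{equation}
With $V(r)=-\int_0^r(\mu(s)-m_\alpha)s\,ds$, we obtain
\begin{equation}\label{energy}
\frac d{dt}V(|A|)=-\re\big(\overline{A'}\,(k*A')\big).
\end{equation}

{\bf Step 2: $A'$ is square integrable.} Fix an interval $J=[a,a+T]$ with $T\ge1$. Put $\zeta=A'1_J$ and
$$q(t)=1_J(t)\int_{-\infty}^a(K+|k|)(t-s)\,|A'(s)|\,ds .$$
Norms below are in $L^2(\mathbb R)$, and $C$ does not depend on $J$. Integrating (\ref{energy}) over $J$ gives
$$Q(\zeta)\le C+\|\zeta\|\,\|q\|.$$
Multiply the second equation of (\ref{Aeq}) by $\bar\zeta$, integrate, and use Plancherel's theorem on the part of the convolution that comes from $J$. This gives
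$$\|\zeta\|\le L\|K_\omega*\zeta\|+L\|q\|.$$
Since $\hat K_\omega$ vanishes at infinity, $L^2|\hat K_\omega|^2\le\frac14+C\re\hat k$. Thus $L\|K_\omega*\zeta\|\le\frac12\|\zeta\|+C\sqrt{Q(\zeta)}$. These three inequalities imply
\begin{equation}\label{boot}
\int_J|A'|^2\,dt\le C(1+\|q\|^2).
\end{equation}

Suppose that $\int_J|A'|^2\le CT^\nu$ for all such $J$, where $0<\nu\le1$. This is true for $\nu=1$. Let $\sigma=t-a\ge1$. By the Cauchy--Schwarz inequality, the range $2^j\sigma\le t-s\le2^{j+1}\sigma$ contributes at most $C(2^j\sigma)^{-1-\alpha+(1+\nu)/2}$ to $q(t)$. Summing over $j\ge0$, and noting that $q$ is bounded, we get
$$q(t)\le C(1+t-a)^{(\nu-1)/2-\alpha},\qquad\|q\|^2\le CT^{\max(\nu-\alpha,0)}.$$
By (\ref{boot}), we may replace $\nu$ by $\max(\nu-\alpha,0)$. After finitely many repetitions $\nu=0$, that is, $A'\in L^2(\mathbb R)$.

As $A'$ is uniformly continuous, it tends to $0$ at $\pm\infty$. By (\ref{grad}), $|A|$ has limits $r_\pm\in\Sigma_\alpha$ at $\pm\infty$. By (\ref{energy}),
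$$V(r_-)-V(r_+)=Q(A'),$$
and this is positive unless $A$ is constant.

{\bf Step 3: conclusion.} We use two facts from \cite[Chapter II]{Conley}. First, the limit set of a precompact orbit of a flow is connected, and the flow restricted to it is chain recurrent. Second, suppose that a flow on a compact metric space has finitely many disjoint compact invariant sets, ordered so that every other orbit runs from one of them to a later one. Then these sets contain all chain recurrent points.

Apply this to the translation flow on $\mathcal L$ and the sets $\mathcal L_r=\mathcal L\cap\{re^{i(\omega t+\psi)}:\psi\in\mathbb R\}$, $r\in\Sigma_\alpha$, ordered by decreasing $V(r)$. Step 2 verifies the hypothesis. So $\mathcal L$ is the union of the sets $\mathcal L_r$. Being connected, it equals one of them.
\end{proof}

\begin{Cor}\label{achaotic}
Assume that
\begin{enumerate}
\item[(A1)] $\mu(r)<0$ for some arbitrarily large values of $r$;
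\item[(A2)] for each $R$ there is $C_R$ such that $\re(\bar yh(w,y))\le C_R-|y|^2/2$ whenever $|w|\le R$;
\item[(A3)] $\re(\bar yh(w,y))\le-|y|^2/2$ whenever $|w|$ lies in some neighborhood of $\Sigma_\alpha$.
\end{enumerate}
Then (\ref{sys}) is achaotic at order $\alpha$. For each solution, $y\to0$ and $|w|\to r\in\Sigma_\alpha$.
\end{Cor}
\begin{proof}
Take $R>|w(0)|$ with $\mu(R)<0$. At a first time with $|w|=R$, Property (iii) would give $0\le\D|w|^2\le2\mu(R)R^2<0$. So $|w|<R$, and Theorem \ref{clock} applies. By (A2), $\D|y|^2+|y|^2\le2C_R$. Since $K\ge0$, Property (ii) shows that $y$ is bounded. By (A3), $\D|y|^2+|y|^2\le0$ for large $t$. Property (ii) then gives $y\to0$.
\end{proof}

\subsection{Chaos}
We first prepare a periodically forced planar equation of integer order.

\begin{Lem}\label{plykin}
There are constants $c>0$, $Y>2$ and a smooth function $G:\mathbb R\times\mathbb C\to\mathbb C$ with the following properties. The function $G(\theta,A)$ is $2\pi$-periodic in $\theta$, equals $cA$ for $|A|\le1$, and vanishes for $|A|\ge Y-1$. Let $\Phi_\theta$ be the solution map of $dA/d\theta=G(\theta,A)$ from time $0$, and let $P=\Phi_{2\pi}$. There is a compact set $W\subset\{|A|<Y-1\}$, with $\frac14\in\operatorname{int}W$, carrying a continuous field of closed double cones $\mathcal C(A)$ with nonempty interior, such that
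$$P(W)\subset\operatorname{int}W,\qquad P'(A)v\in\operatorname{int}\mathcal C(P(A)),\qquad|P'(A)v|>3|v|$$
for all $A\in W$ and $0\ne v\in\mathcal C(A)$.
\end{Lem}
\begin{proof}
Plykin \cite{Plykin} (see also \cite{Robinson}) constructed a smooth diffeomorphism of the plane that maps a compact disc with three holes, $W_0$, into its interior. The attractor in $W_0$ is hyperbolic, with one-dimensional unstable bundle. Passing to the square, we may assume that the map preserves orientation. Replacing $W_0$ by a forward image, we may assume that it carries a strictly invariant cone field, expanded in an adapted metric.

An orientation-preserving embedding of a closed disc in the plane extends to the time-one map of a compactly supported isotopy \cite[Chapter 8]{Hirsch}. So there is a smooth field $G_1(s,A)$, compactly supported in $(0,1)\times\mathbb C$, whose time-one map $P_1$ agrees with Plykin's map near $W_0$. Translate $W_0$ and the support far away from the unit disc.

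Choose $A_1$ in the unbounded component of $\mathbb C\setminus W_0$, so close to $W_0$ that $P_1(A_1)\in\operatorname{int}W_0$. Let $G_0$ be a compactly supported autonomous field that equals $A$ on the unit disc, vanishes near $W_0$, and carries $\frac14$ to $A_1$ in time $2\pi$. It is obtained by taking $G_0$ tangent to an arc that avoids $W_0$, with a suitable speed. For $0\le\theta\le2\pi$, put
$$G(\theta,A)=G_0(A)+\tau^{-1}G_1\big((\theta-2\pi+\tau)/\tau,A\big),$$
and extend periodically. As $\tau\to0$, the period map converges in $C^1$ to the time-$2\pi$ map of $G_0$ followed by $P_1$. This limit equals $P_1$ near $W_0$ and sends $\frac14$ into $\operatorname{int}W_0$. The trapping and cone conditions are open, so they hold for a small $\tau$, which we fix.

Let $W$ be the union of $W_0$ and a small closed disc about $\frac14$. On this disc, take a narrow constant cone around a vector that $P'(\frac14)$ sends into the interior of $\mathcal C(P(\frac14))$. Finally, replace $G$ by $nG(n\theta,A)$, which replaces $P$ by $P^n$. For large $n$, the Euclidean expansion exceeds $3$.
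\end{proof}

Fix $\alpha_0\in(0,1]$ and put $\omega_0=\omega_{\alpha_0}\ge1$. For a positive integer $N$ and $\varepsilon>0$, put $\Omega=N\omega_0$, $\theta=\arg w$ and
\begin{equation}\label{model}
\begin{split}
\mu_0(r)&=m_{\alpha_0}+\varepsilon(1-r^2),\\
h_0(w,y)&=(i\Omega)^{\alpha_0}y+\alpha_0(i\Omega)^{\alpha_0-1}\omega_0\,e^{iN\theta}G(\theta,e^{-iN\theta}y).
\end{split}
\end{equation}
We use these functions on the set $Z=\{\alpha_0/2\le|w|\le3,\ |y|\le Y\}$.

\begin{The}\label{local}
Given $\alpha_0\in(0,1]$ and $\varepsilon_0>0$, there are $N$, $\varepsilon\in(0,\varepsilon_0)$ and $\rho>0$ with the following property. Every system (\ref{sys}) with $(\mu,h)$ within $\rho$ of $(\mu_0,h_0)$ in $C^1(Z)$ is chaotic at every order $\alpha\in(0,1]$ with $|\alpha-\alpha_0|<\rho$.
\end{The}
\begin{proof}
The constants $C$, and those in $O(\cdot)$, depend only on $\alpha_0$ and $G$. We choose the parameters in the following order.
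\begin{itemize}
\item $\eta>0$ is small, depending only on $\alpha_0$ and $G$.
\item $N>\max(c,1/\eta)$, and $\beta=\eta/N$.
\item $T\ge1$ is such that $|p(t)|\le\beta$ for $t\ge T$ and $\alpha\in[\alpha_0/2,1]$. It exists by Lemma \ref{ML}(b).
\item $\varepsilon<\min(\varepsilon_0,\beta/T)$.
\item $\rho<\min(\varepsilon\beta,\alpha_0/2)$. It will be decreased in Steps 2 and 4.
\end{itemize}

{\bf Step 1: the motion of $w$.} Let $|w(0)-\alpha_0|<\rho$. While $\alpha_0/2\le|w|\le3$, the first equation has the form in Lemma \ref{ML}(c), with frequency $\omega_0$ and forcing
$$g_1=c_0\,\varepsilon(1-|w|^2)w+O(\rho),\qquad c_0=\alpha_0^{-1}(i\omega_0)^{1-\alpha_0},\quad\re c_0>0 .$$
Let $z_1'=i\omega_0z_1+g_1$, $z_1(0)=w(0)/\alpha$. For $t\le T$ we have
$$z_1=e^{i\omega_0t}+O(\beta),\qquad w=\alpha_0F(i\omega_0t)+O(\beta).$$
By Lemma \ref{ML}(a), $\alpha_0-C\beta\le|w|\le2+C\beta$ on $[0,T]$. For $t\ge T$ we have $w=z_1+O(\beta)$, and so
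$$\frac{d|z_1|}{dt}=\varepsilon\big(\re c_0\,(1-|z_1|^2)|z_1|+O(\beta)\big).$$
This is positive at $|z_1|=\frac34$ and negative at $|z_1|=\frac54$. Hence $|z_1|$ stays between these values, and $\alpha_0/2<|w|<3$ for all time. Moreover, $(\arg z_1)'=\omega_0+O(\varepsilon)$ and $\theta=\arg z_1+O(\beta)$. For a continuous branch of $\theta$, this gives
\begin{equation}\label{phase}
\theta(t+s)-\theta(t)=\omega_0s+O(\beta),\qquad t\ge T,\quad0\le s\le4\pi/\omega_0 .
\end{equation}

{\bf Step 2: one revolution.} The second equation has the form in Lemma \ref{ML}(c), with frequency $\Omega$ and forcing
$$g_2(w,y)=\alpha^{-1}(i\Omega)^{1-\alpha}\big(h(w,y)-(i\Omega)^\alpha y\big).$$
Take $\rho$ so small that $g_2$ is within $\eta$ of $\omega_0e^{iN\theta}G(\theta,e^{-iN\theta}y)$ in $C^1(Z)$. Then $g_2$ and its derivative in $y$ are bounded by $C$ on $Z$.

Let $y$ and $\tilde y$ be two solutions driven by the same $w$. Put
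$$\Delta y=\tilde y-y,\qquad d(t)=\max_{[0,t]}|\Delta y| .$$
Let $z_2,\tilde z_2$ be the associated functions of Lemma \ref{ML}(c). As long as both solutions stay in $Z$, that lemma, applied to $y$ and to $\Delta y$, gives
\begin{equation}\label{tail}
y=z_2+O(\eta),\qquad\Delta y=\tilde z_2-z_2+O(\eta\,d(t)),\qquad t\ge T .
\end{equation}

Let $\tau\ge T$ satisfy $|\theta(\tau)-2\pi n|\le\beta$ for an integer $n$. Suppose that both solutions stay in $Z$ up to time $\tau$, and that $y(\tau),\tilde y(\tau)\in W$. Let $\tau'$ be the first later time at which $\theta=2\pi(n+1)$. Since $N\beta=\eta$, equation (\ref{phase}) gives
$$\Omega(\tau'-\tau)=2\pi N+O(\eta),\qquad e^{iN\theta(\tau+s)}=e^{i\Omega s}(1+O(\eta))\quad(0\le s\le\tau'-\tau).$$
It follows that $e^{-i\Omega s}g_2(w(\tau+s),e^{i\Omega s}A)=\omega_0G(\omega_0s,A)+O(\eta)$, in the $C^1$ norm with respect to $A$ on $|A|\le Y$.

Put $A(s)=e^{-i\Omega s}y(\tau+s)$, and define $\tilde A$ likewise. Integrate the equations for $z_2$ and $\tilde z_2$ from $\tau$, and use (\ref{tail}). We obtain
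\begin{align}
A(s)&=y(\tau)+\int_0^s\omega_0G(\omega_0\sigma,A(\sigma))\,d\sigma+O(\eta),\label{int1}\\
\tilde A(s)-A(s)&=\Delta y(\tau)+\int_0^s\omega_0\big[G(\omega_0\sigma,\tilde A(\sigma))-G(\omega_0\sigma,A(\sigma))\big]d\sigma+O(\eta\,d(\tau+s)).\label{int2}
\end{align}
By (\ref{int1}) and Gronwall's inequality, $A(s)=\Phi_{\omega_0s}(y(\tau))+O(\eta)$. So $|y|<Y$ on $[\tau,\tau']$, and for small $\eta$,
\begin{equation}\label{map}
y(\tau')=P(y(\tau))+O(\eta)\in W .
\end{equation}
The same holds for $\tilde y$. By (\ref{int2}), $\max|\tilde A-A|\le M|\Delta y(\tau)|+C\eta\,d(\tau')$, where $M\ge1$ depends only on $G$. If $C\eta\le\frac12$, this implies
\begin{equation}\label{past}
d(\tau')\le\max\big(d(\tau),\,2M|\Delta y(\tau)|\big).
\end{equation}
Now linearize the bracket in (\ref{int2}) along $\Phi_{\omega_0\sigma}(y(\tau))$. The second derivatives of $G$ are bounded, so Gronwall's inequality gives
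\begin{equation}\label{lin}
\Delta y(\tau')=P'(y(\tau))\Delta y(\tau)+O\big((\eta+d(\tau'))\,d(\tau')\big).
\end{equation}

{\bf Step 3: a cone condition that includes the memory.} Consider the condition
\begin{equation}\label{cone}
0\ne\Delta y(\tau)\in\mathcal C(y(\tau)),\qquad d(\tau)\le2M|\Delta y(\tau)| .
\end{equation}
Suppose that it holds and that $|\Delta y(\tau)|\le\delta$. By (\ref{past}), $d(\tau')\le2M|\Delta y(\tau)|$. So the error in (\ref{lin}) is $O(\eta+\delta)|\Delta y(\tau)|$. By (\ref{map}), Lemma \ref{plykin} and compactness, we can fix $\eta$ and $\delta$, depending only on $\alpha_0$ and $G$, so that
$$\Delta y(\tau')\in\mathcal C(y(\tau')),\qquad|\Delta y(\tau')|\ge2|\Delta y(\tau)| .$$
Then (\ref{cone}) holds at $\tau'$ as well. Thus the difference at least doubles in each revolution until it exceeds $\delta$.

{\bf Step 4: the initial values.} First take the model (\ref{model}) itself, with $\alpha=\alpha_0$ and $w(0)=\alpha_0$. While $|y|\le1$, the second equation is linear:
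$$\mathrm D^{\alpha_0}y=\Lambda y,\qquad\Lambda=(i\Omega)^{\alpha_0}(1-i\alpha_0c/N).$$
Since $N>c$, we have $0<\arg\Lambda<\alpha_0\pi/2$. So $s_1=\Lambda^{1/\alpha_0}$ has positive real part, and $y(t)=y(0)F(s_1t)$. By Lemma \ref{ML}(a), there is a time $\tau_0\ge T$ with $\theta(\tau_0)\in2\pi\mathbb Z$ and
$$\max_{t\le\tau_0}|F(s_1t)|\le\tfrac32|F(s_1\tau_0)| .$$
Put $y_*=1/(4F(s_1\tau_0))$. The solution from $(\alpha_0,y_*)$ satisfies $|y|\le\frac38$ on $[0,\tau_0]$, and $y(\tau_0)=\frac14$. Choose a unit $v_0\in\mathbb C$ with $F(s_1\tau_0)v_0\in\operatorname{int}\mathcal C(\frac14)$, and put $v=(0,v_0)$.

Apply Property (i) on $[0,\tau_0]$. Decrease $\rho$, and let $B$ be the ball of radius $\rho$ about $(\alpha_0,y_*)$. For all systems and orders in the statement, the solutions from $B$ then satisfy the hypotheses of Step 2 at $\tau=\tau_0$. For two initial values $X_0,X_0+sv\in B$, the quotient $\Delta y(t)/s$ is as close as we wish to $F(s_1t)v_0$, uniformly on $[0,\tau_0]$. Hence (\ref{cone}) holds at $\tau_0$, and $|\Delta y(\tau_0)|\ge|s|/2$.

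Put $\tau_{j+1}=\tau_j'$. By Step 2, the solutions from $B$ stay in $Z$, which proves (a) of Definition \ref{chaos}. By Step 3, $|\Delta y(\tau_j)|>\delta$ for some $j\le C(1+|\log|s||)$. Since $\tau_{j+1}-\tau_j\le4\pi/\omega_0$, this proves (b).

{\bf Step 5: aperiodicity.} Fix a line parallel to $v$. Its points in $B$ share the function $w$ and the times $\tau_j$. By Step 4, distinct points give sequences $(y(\tau_j))$ at distance greater than $\delta$ in $\ell^\infty$.

Suppose that a solution $X$ from this line is regular, with periodic function $\gamma$. By Theorem \ref{clock}, the first component of $\gamma$ is $re^{i(\omega_\alpha t+\psi)}$ with $r>0$, and $\tau_{j+1}-\tau_j\to2\pi/\omega_\alpha$. Only finitely many translates of $\gamma$ have a positive first component at $t=0$, and the shift by $2\pi/\omega_\alpha$ permutes them cyclically. The functions $X(\tau_j+\cdot)$ approach this finite set and eventually follow the cycle. So $(y(\tau_j))$ is asymptotically periodic.

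The asymptotically periodic sequences form a separable subset of $\ell^\infty$. A $\delta$-separated family of them is therefore countable, which proves (c).
\end{proof}

\section{Prescribing the chaotic orders}\label{s4}
We use Whitney's approximation theorem \cite{Whitney}. Given a smooth map on $\mathbb R^n$ and a positive continuous function $e$, there is a real analytic map whose values and first derivatives differ from those of the given map by less than $e$ at every point.

\begin{proof}[Proof of Theorem \ref{main}]
If $U$ is empty, take $\mu=m_{\bar\alpha}-r^2$ and $h=-y$, and apply Corollary \ref{achaotic}. Now let $U$ be nonempty.

{\bf Step 1: a smooth field.} The map $\alpha\mapsto m_\alpha$ is a decreasing homeomorphism of $(0,1]$ onto $[0,\infty)$. For each $\alpha_0\in U$ we can therefore choose $\varepsilon_0>0$ such that $|m_\alpha-m_{\alpha_0}|>17\varepsilon_0$ for all $\alpha\in(0,1]\setminus U$. Apply Theorem \ref{local}. A sequence of the resulting intervals $|\alpha-\alpha_k|<\rho_k$, $k\ge1$, covers $U$. Denote the corresponding data by $\varepsilon_k,\mu_k,h_k,Z_k$. Thus
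\begin{equation}\label{gap}
|m_\alpha-m_{\alpha_k}|>17\varepsilon_k\qquad\text{for all }k\text{ and all }\alpha\in(0,1]\setminus U .
\end{equation}

Choose $R_k$ increasing so fast that the intervals $J_k=[\alpha_kR_k/4,\,4R_k]$ are disjoint, lie in $(1,\infty)$, and tend to infinity. Let $m^*\in(0,\infty]$ be the supremum of $m_{\bar\alpha}$ and the numbers $m_{\alpha_k}+2\varepsilon_k$. Take a smooth function $\mu^\circ$ such that
\begin{itemize}
\item $\mu^\circ(r)=m_{\bar\alpha}-r^2$ near $0$, and $\mu^\circ(r)=\mu_k(r/R_k)$ on $J_k$;
\item $\mu^\circ=-1$ somewhere between any two consecutive intervals $J_k$;
\item $\mu^\circ(r)<m^*$ for all $r>0$.
\end{itemize}
On $J_k$ we have $|\mu^\circ-m_{\alpha_k}|\le15\varepsilon_k$. Let $\chi_k$ be a smooth cutoff that equals $1$ near $\{(w,y):(w/R_k,y)\in Z_k\}$ and is supported in $\{|w|\in J_k,\ |y|\le Y+1\}$. Put
$$h^\circ(w,y)=-y+\sum_k\chi_k(w,y)\big(h_k(w/R_k,y)+y\big).$$
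Since $G(\theta,0)=0$, we have $h^\circ(w,0)=0$.

{\bf Step 2: an analytic field.} Write $\mu^\circ=m_{\bar\alpha}+r^2a^\circ(r^2)$ and $h^\circ=-y+|w|^2b^\circ(w,y)$. Both $a^\circ$ and $b^\circ$ are smooth, and $a^\circ=-1$ near $0$. Let $a,b$ be analytic approximations of them, where the error function for $b$ depends only on $|w|$. Put
\begin{equation}\label{final}
\mu(r)=m_{\bar\alpha}+r^2a(r^2),\qquad h(w,y)=-y+|w|^2\big(b(w,y)-b(w,0)\big).
\end{equation}
The family $(J_k)$ is locally finite. So the error functions can be taken small enough that:
\begin{enumerate}
\item[(B1)] $\big(\mu(R_kr),h(R_kw,y)\big)$ is within $\rho_k$ of $(\mu_k,h_k)$ in $C^1(Z_k)$, for each $k$;
\item[(B2)] $|\mu-m_{\alpha_k}|<16\varepsilon_k$ on $J_k$, for each $k$;
\item[(B3)] $|h-h^\circ|\le|y|/2$ everywhere;
\item[(B4)] $\mu<0$ at arbitrarily large $r$, and $\mu(r)<m^*$ for all $r>0$.
\end{enumerate}
For (B3), apply the mean value inequality in $y$ to $b-b^\circ$.

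{\bf Step 3: verification.} Part 1 follows from Section \ref{equil}.

Let $\alpha\in U$, and choose $k$ with $|\alpha-\alpha_k|<\rho_k$. The linear substitution $w\mapsto w/R_k$ commutes with $\D$ and preserves Definition \ref{chaos}. So (B1) and Theorem \ref{local} give part 2.

Let $\alpha\notin U$. By (\ref{gap}) and (B2), $\Sigma_\alpha$ is disjoint from the closed set $\bigcup J_k$. When $|w|$ lies outside this set, $h^\circ=-y$, so (B3) gives (A3). For bounded $w$, the function $h^\circ+y$ is bounded and vanishes for $|y|>Y+1$, so (B3) also gives (A2). Condition (A1) is part of (B4). Hence Corollary \ref{achaotic} applies.

Finally, suppose also that $\alpha\le\inf U$ and $\alpha<\bar\alpha$. Then $m_\alpha\ge m^*$ by (\ref{gap}). By (B4), $\Sigma_\alpha=\{0\}$, and every solution tends to the origin.
\end{proof}

\section{Comment on the polynomial case}\label{s5}
The systems in the literature are mostly polynomial. The conjectured equality fails in that class too.

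\begin{The}\label{poly}
Let $U\subset(0,1]$ be relatively open, let $S\subset U$ be nonempty and compact, and let $\bar\alpha\in(0,2)$. There is a polynomial vector field on $\mathbb R^4$, with a single equilibrium of stability bound $\bar\alpha$, that is chaotic at every $\alpha\in S$ and achaotic at every $\alpha\in(0,1]\setminus U$.
\end{The}
\begin{proof}
Finitely many of the intervals in Section \ref{s4} cover $S$. Build $\mu^\circ$ and $h^\circ$ from these alone. Choose $R>Y+1$ beyond all the $J_k$, and arrange that $\mu^\circ=-1$ on $[R,\infty)$.

By the Weierstrass theorem in $C^1$, there are polynomials $a,b$ such that (\ref{final}) satisfies (B1)--(B3) on $\{|w|\le3R,\ |y|\le3R\}$, and $\mu<0$ on $[R,3R]$. Replace $\mu$ and $h$ by
$$\mu(r)-(r/2R)^{2n},\qquad h(w,y)-(|y|/2R)^{2n}y,$$
with $n$ large. The new terms tend to $0$ in $C^1$ on $\{|w|\le R,\ |y|\le R\}$. So (B1) and (B2) persist, and the system is chaotic on $S$. The origin is still the only equilibrium, with the same Jacobian.

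The first new term dominates for $r\ge3R$, so $\mu<0$ on $[R,\infty)$. This gives (A1) and $\Sigma_\alpha\subset[0,R)$. Condition (A2) holds once $2n+1$ exceeds the degree of the original $h$. Now let $|w|\le R$ and $|w|\notin\bigcup J_k$. Then $\re(\bar yh)\le-|y|^2/2$. For $|y|\le3R$ this follows from (B3) and the sign of the second new term. For $|y|\ge3R$ that term dominates. Hence (A3) holds for $\alpha\notin U$, and Corollary \ref{achaotic} completes the proof.
\end{proof}

For example, take $U=(0.2,1]$, $S=[0.3,1]$ and $\bar\alpha=0.9$. The system is chaotic throughout $[0.3,0.9)$, although its only equilibrium is stable there. With $U=(0.8,1]$, $S=[0.9,1]$ and $\bar\alpha=0.1$, the system is chaotic at order $1$. Yet it is achaotic throughout $(0.1,0.8]$, where its only equilibrium is unstable.

\section{Conclusion}\label{s6}
Every open subset of $(0,1]$ is the exact set of chaotic orders of a real analytic Caputo system on $\mathbb R^4$, whatever stability bound is prescribed for its single equilibrium. Adding equations $\D x_j=-x_j$ gives the same result in every higher dimension. Hence the threshold for chaos cannot be computed from the eigenvalues at the equilibria, and neither inequality between $\alpha_t$ and $\bar\alpha$ holds in general. The choice $U=(0,\frac12)$ gives a system that is achaotic at integer order and chaotic at all small orders, so a threshold need not exist. It also contradicts the conjecture in \cite{Edelman}, with chaos understood as in Definition \ref{chaos}.

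Our fields are constructed for this purpose. The results do not determine the threshold of the particular quadratic system in \cite{PB}, and we have not proved Theorem \ref{main} in dimension three.

\end{document}
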